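\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tolaw}{\stackrel{\mathcal L}{\longrightarrow}}

\begin{document}

\title{Elementary proofs for marked empirical processes with a unit root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_i=X_{i-1}+\varepsilon_i$, where the innovations are a causal function of an i.i.d.\ sequence and have distribution function $F$. Chan and Zhang (\textit{Bernoulli} \textbf{19} (2013) 2098--2119) studied the limit of the marked empirical process $\sum_{i\le n}g(X_{i-1}/a_n)[I(\varepsilon_i\le x)-F(x)]$ under short and long memory. We give short proofs of both limit theorems. Under short memory, summation by parts and the martingale isometry replace the convergence theory for stochastic integrals and the strong invariance principle. The limit has to be formed from a joint limit of the partial sum and empirical processes; an example shows that the statement is false without this proviso. Under long memory, a first-order expansion and Taylor's formula cover all memory parameters at once, and only two moments and one derivative of the density are needed.
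\end{abstract}

\section{Introduction}\label{sec1}

Let $\{\eta_i\}$ be i.i.d., let $\varepsilon_i=G(\eta_i,\eta_{i-1},\ldots)$ have distribution function $F$ and density $f$, and let
\begin{equation}\label{model}
X_i=\beta X_{i-1}+\varepsilon_i,\qquad \beta=1,
\end{equation}
with $X_0$ given. Quantile estimation of $\beta$ and goodness-of-fit testing both lead to the marked empirical process
\begin{equation}\label{alpha}
\alpha_n(x)=\sum_{i=1}^n g(X_{i-1}/a_n)\,[I(\varepsilon_i\le x)-F(x)],
\end{equation}
where $a_n$ normalizes the partial sums. Its residual version $\hat\alpha_n$ has $X_i-\hat\beta X_{i-1}$ in place of $\varepsilon_i$, for an estimate $\hat\beta$.

Such processes are well understood when the summands are martingale differences; see Koul and Ossiander \cite{ko}, Koul and Stute \cite{ks}, Escanciano \cite{es} and Berenguer-Rico, Johansen and Nielsen \cite{bjn}. Chan and Ling \cite{cl} treated long-memory innovations with $g\equiv1$. Chan and Zhang \cite{cz} allowed both a non-stationary weight and serially dependent innovations. Their main result, Theorem 2.1, concerns short memory. Its proof draws on the stochastic integral theorem of Jakubowski \cite{j96}, a strong invariance principle and a two-parameter tightness criterion. Its long-memory counterpart, their Theorem 3.1, uses higher-order expansions (Ho and Hsing \cite{hh}, Wu \cite{w03}), a Gaussian approximation and Young integration, with separate cases for the memory parameter. We know of no later proof of either theorem.

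Write $\F_i=\sigma(\eta_i,\eta_{i-1},\ldots)$ and $\Pj_j=\E(\cdot|\F_j)-\E(\cdot|\F_{j-1})$, and let $\|\cdot\|$ be the $L^2$ norm. Put
\[
S_k=\sum_{i=1}^k\varepsilon_i,\qquad S_n(t)=S_{[nt]},\qquad g_i=g(S_{i-1}/a_n),\qquad Y_i(x)=I(\varepsilon_i\le x)-F(x).
\]
The letter $C$ denotes constants that may change from line to line.

The purpose of this paper is to prove both theorems without the tools just listed. Under short memory, one summation by parts turns (\ref{alpha}) into a martingale. By stationarity, $g_i$ is close in $L^2$ to a step function with a fixed number of steps, so the martingale is close to a Riemann sum. Under long memory, $Y_i(x)$ can be replaced by $-f(x)\varepsilon_i$, and $\sum g_i\varepsilon_i$ telescopes by Taylor's formula. A single chaining lemma gives the uniformity in $x$ in both cases. Each statement in \cite{cz} needs one correction, explained in Remarks \ref{rem21} and \ref{rem31}. We do not revisit the results of \cite{cz} on $\hat\alpha_n$ under short memory.

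The individual devices are not new. The martingale decomposition is due to Gordin \cite{go} (see Voln\'y \cite{vo} and Hannan \cite{ha}). Knight \cite{kn} and Chan and Zhang \cite{cz} combine it with summation by parts. Approximation by step integrands underlies the work of Kurtz and Protter \cite{kp}, Jakubowski \cite{j96} and S{\o}jmark and Wunderlich \cite{sw}. The splitting of an empirical process into a martingale and a smooth compensator follows Wu \cite{w03,w04}, and the chaining follows Billingsley \cite{bi} and Dehling and Taqqu \cite{dt}. The dyadic estimate in Lemma \ref{lem5} is a form of the argument of Young \cite{yo}, the use of Taylor's formula is as in F\"ollmer \cite{fo}, and the monotonicity argument for residuals is in the manner of \cite{ko}.

Section \ref{sec2} states the short-memory theorem and Section \ref{sec3} the long-memory theorem. All proofs are in Section \ref{sec4}.

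\section{Short-memory error processes}\label{sec2}

As in \cite{cz}, when $\varepsilon_1$ has infinite variance we suppose that $P(|\varepsilon_1|>y)$ is regularly varying with index $-\alpha$ and that $a_n=\inf\{y:P(|\varepsilon_1|\ge y)\le1/n\}$. For $\alpha<2$, regular variation and Karamata's theorem give
\begin{equation}\label{kar}
a_{[n\delta]}/a_n\to\delta^{1/\alpha},\qquad a_n/\sqrt n\to\infty,\qquad n\E\min(\varepsilon_1^2/a_n^2,1)\le C.
\end{equation}
Let $F_i^{(0)}(x|\cdot)$ and $F_i^{(1)}(x|\cdot)=f_i(x|\cdot)$ be the conditional distribution function and density of $\varepsilon_i$. Let $\F_0^*$ be $\F_0$ with $\eta_0$ replaced by an independent copy $\eta_0'$, and put $d_i^{(l)}(x)=F_i^{(l)}(x|\F_0)-F_i^{(l)}(x|\F_0^*)$. Series of random variables are understood in $L^2$. The assumptions are those of \cite{cz}, except that a logarithmic rate has been dropped from (A3)(ii).

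\begin{itemize}
\item[(A1)] $S_n(\cdot)/a_n$ converges in law to $S$ in the $S$-topology of \cite{j97} on $D[0,1]$.
\item[(A2)] $|g(u)-g(v)|\le L|u-v|^\nu$ for all $u,v$. Here $\nu=1$ if $\alpha<2$, and $\nu>1$ if $\alpha=2$ or the variance is finite.
\item[(A3)] Either (i) $\sum_{j\ge1}\|\sum_{i\ge j}d_i^{(0)}(x)\|^2<\infty$, or (ii) $\sum_{i\ge1}\|d_i^{(0)}(x)\|<\infty$ and $\sum_{i\le n}|\varepsilon_i|=O_p(a_n)$.
\item[(A4)] $\sum_{j\ge1}\sup_x\|\sum_{i\ge j}d_i^{(l)}(x)\|^2<\infty$ for $l=0,1$.
\end{itemize}

Since $\nu>1$ forces $g$ to be constant, (A2) says that either $g$ is constant, or $g$ is Lipschitz and (\ref{kar}) holds. Condition (A1) enters only through two standard consequences \cite[Section 3]{j97}. First,
\begin{equation}\label{max}
\max_{k\le n}|S_k|=O_p(a_n).
\end{equation}
Second, every subsequence contains one along which the finite-dimensional laws of $S_n(t)/a_n$ converge to those of $S(t)$ for $t$ in a countable dense set $Q\subset(0,1]$ containing $1$.

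Define
\[
U_n(x)=\frac1{\sqrt n}\sum_{i=1}^n g_iY_i(x),\qquad W_n(t,x)=\frac1{\sqrt n}\sum_{i\le nt}Y_i(x),\qquad \zeta_k(x)=\sum_{i\ge k}\Pj_kY_i(x).
\]
Fix a set of levels $\mathcal X\subset\R$. We call $(S,W)$ a \emph{joint limit} along a subsequence if, for some set $Q$ as above, the finite-dimensional laws of $(S_n(t)/a_n,W_n(t,x))$, $t\in Q$, $x\in\mathcal X$, converge along it to those of $(S(t),W(t,x))$. We take $S$ c\`adl\`ag and each $W(\cdot,x)$ continuous.

\begin{theorem}\label{thm21}
Assume \textup{(A1)}, \textup{(A2)} and one of the following:
\begin{itemize}
\item[\textup{(a)}] $\mathcal X=\{x\}$ and \textup{(A3)} holds at $x$;
\item[\textup{(b)}] $\mathcal X=[-A,A]$ and \textup{(A4)} holds.
\end{itemize}
Then every subsequence contains one along which there is a joint limit. In any joint limit, $W$ is centered Gaussian with covariance $\min(s,t)\,\E\zeta_0(x)\zeta_0(y)$, and each $W(\cdot,x)$ is a Brownian motion in the filtration of $(S,W)$. Along the same subsequence,
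\begin{equation}\label{main}
U_n(x)\tolaw\int_0^1g(S(t-))\dd W(t,x),
\end{equation}
in $\R$ in case \textup{(a)} and in $D[-A,A]$ in case \textup{(b)}. In particular, \textup{(\ref{main})} holds along the whole sequence if the law of the joint limit is unique, or if $g$ is constant.
\end{theorem}

The same is true of $\alpha_n(x)/\sqrt n$, which equals $U_n(x)$ for constant $g$ and otherwise differs from it by at most $L|X_0|\sqrt n/a_n\to0$.

\begin{remark}\label{rem21}
Theorem 2.1 of \cite{cz} states (\ref{main}) without specifying the joint law of $S$ and $W$, on which the integral depends. Lemma 4.5 there asserts that the pair converges, and its proof asserts independence when the variance is infinite. Example \ref{ex} shows that both assertions can fail under (A1)--(A4), and that $U_n(x)$ may then have no limit in law. The reference to a joint limit is therefore unavoidable. (The variance $\mu(x)$ printed in \cite{cz} is $2\E\zeta_0(x)^2$ and should be halved.)
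\end{remark}

\begin{remark}
In the usual models the joint limit is unique. Suppose that $S$ is a stable L\'evy process with $\alpha<2$. Suppose also that, for $s<t$, the conditional characteristic function of $(S_n(t)-S_n(s))/a_n$ given $\{\varepsilon_j:j\le ns\}$ differs from its mean by $o_p(1)$. This holds for strongly mixing innovations, and for moving averages with $S_n=c\sum_{i\le n}\eta_i+o_p(a_n)$. Then, in any joint limit, $S$ is a L\'evy process without Gaussian part in the filtration of $(S,W)$. Such a process is independent of the Brownian motions of that filtration \cite[Theorem II.6.3]{iw}. Hence (\ref{main}) holds along the whole sequence, with $S$ and $W$ independent.
\end{remark}

\begin{example}\label{ex}
Let $1<\alpha<2$ and let $\eta_i=(u_i,v_i,e_i)$ have independent components. Here $u_i,v_i$ are standard normal, and $e_i$ is symmetric with $P(|e_i|>y)=y^{-\alpha}$ for $y\ge1$. With $\varphi(y)=\sqrt{\log y}$, put
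\[
s_i=\operatorname{sign}\sum_{j=i-\lceil|e_i|^\alpha\rceil}^{i-1}\big[u_j\cos\varphi(|e_i|)+v_j\sin\varphi(|e_i|)\big],\qquad
\varepsilon_i=u_i+e_i+s_{i-1}e_{i-1}.
\]
As $s_i$ does not involve the sign of $e_i$, the product $s_ie_i$ has the law of $e_i$ and is independent of $\F_{i-1}$. Thus $\varepsilon_i$ is centered and independent of $\F_{i-2}$, its conditional density is bounded, and $a_n\sim(2n)^{1/\alpha}$. So the innovations have short memory in the sense of \cite{cz}, and (A3)(i) and (A4) hold. We show at the end of Section \ref{sec4} that (A1) holds too, but that $U_n(x)$ does not converge in law when $g(u)=1+\delta\cos u$ and $\delta>0$ is small.
\end{example}

\section{Long-memory error processes}\label{sec3}

Now let $\varepsilon_i=\sum_{j\ge0}c_j\eta_{i-j}$, with $\E\eta_0=0$ and $\E\eta_0^2=1$. Suppose that $c_0\ne0$ and $c_j\sim j^{-\theta}\ell(j)$, where $1/2<\theta<1$ and $\ell$ is slowly varying. The model of \cite{cz} takes this form after a shift of the index. Put $a_n=n^{3/2-\theta}\ell(n)$ and $c_j=0$ for $j<0$.

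We use two classical facts about the partial sums \cite{at,gks}. First,
\begin{equation}\label{var}
\|S_n\|^2\le\sum_{j}\Big(\sum_{i=1}^n|c_{i-j}|\Big)^2\le Ca_n^2.
\end{equation}
Second, $S_n(\cdot)/a_n$ converges weakly in $D[0,1]$ to the fractional Brownian motion
\[
Z_\theta(t)=\int_{-\infty}^t\int_0^t(v-u)_+^{-\theta}\dd v\dd B(u),
\]
where $B$ is a standard Brownian motion.

Let $\HH$ be the Hilbert space of absolutely continuous functions on $\R$ with $\|h\|_\HH^2=\int(h^2+h'^2)<\infty$. Its elements are uniformly continuous and satisfy $\sup|h|\le\|h\|_\HH$. Put $\Gamma(u)=\int_0^ug(v)\dd v$.

\begin{theorem}\label{thm31}
Suppose that $g$ is Lipschitz and that $\eta_0$ has a density in $\HH$. Then
\begin{equation}\label{lm1}
\sup_{x\in\R}\big|\alpha_n(x)/a_n+f(x)\Gamma(S_n/a_n)\big|=o_p(1),
\end{equation}
and consequently
\begin{equation}\label{lm2}
\sup_x\frac{\alpha_n(x)}{a_n}\tolaw\sup_x\Big\{-f(x)\int_0^1g(Z_\theta(t))\dd Z_\theta(t)\Big\}.
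\end{equation}
If $n(\hat\beta-1)=O_p(1)$, both statements remain true with $\alpha_n(x)$ replaced by
\[
\hat\alpha_n(x)-f(x)(\hat\beta-1)\sum_{i=1}^ng(X_{i-1}/a_n)X_{i-1}.
\]
\end{theorem}

\begin{remark}\label{rem31}
Theorem 3.1 of \cite{cz} requires more than four moments and, depending on $\theta$, four to six square integrable derivatives of the density. All three of its cases are contained in Theorem \ref{thm31}. The function $f$ in the limit is the density of $\varepsilon_1$, and the symbol $Z_\theta(t,x)$ in \cite{cz} is to be read as $-f(x)Z_\theta(t)$. The minus sign is missing from (3.2) there. It is immaterial for $g\equiv1$, but not for $g(u)=u$, where $\Gamma\ge0$.
\end{remark}

\section{Proofs}\label{sec4}

Theorem \ref{thm21} rests on Lemmas \ref{lem1}--\ref{lem3}, and Theorem \ref{thm31} on Lemmas \ref{lem3}--\ref{lem5}. Example \ref{ex} is verified last and is not used in either proof.

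\begin{lemma}\label{lem1}
Let $V_i=V(\eta_i,\eta_{i-1},\ldots)$ be integrable and centered, with
\[
\|V\|_*^2:=\sum_{j\ge0}\Big\|\sum_{i\ge j}\Pj_0V_i\Big\|^2<\infty.
\]
Put $\zeta_k=\sum_{i\ge k}\Pj_kV_i$ and $\xi_k=\sum_{l\le k}\sum_{i>k}\Pj_lV_i$. Then $\|\zeta_k\|^2+\|\xi_k\|^2=\|V\|_*^2$ and $V_k=\zeta_k+\xi_{k-1}-\xi_k$. Hence
\begin{equation}\label{abel}
\sum_{i=1}^ng_i(V_i-\zeta_i)=g_1\xi_0-g_n\xi_n+\sum_{i=1}^{n-1}(g_{i+1}-g_i)\xi_i.
\end{equation}
\end{lemma}

\begin{proof}
Terms with different $l$ are orthogonal, which gives the norms. The variables $V_k$ and $\zeta_k+\xi_{k-1}-\xi_k$ are centered and $\F_k$-measurable, and they have the same image under every $\Pj_l$. They are equal because $\bigcap_l\F_l$ is trivial. Summation by parts gives (\ref{abel}).
\end{proof}

\begin{lemma}\label{lem2}
If \textup{(A2)} holds with $|g|\le1$ and \textup{(A3)} holds at $x$, then
\[
U_n(x)=\frac1{\sqrt n}\sum_{i=1}^ng_i\zeta_i(x)+o_p(1).
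\]
\end{lemma}

\begin{proof}
We omit $x$. Since $\Pj_0Y_i=\E(d_i^{(0)}|\F_0)$, Jensen's inequality allows us to replace $d_i^{(0)}$ by $\Pj_0Y_i$ in (A3).

Under (i), apply (\ref{abel}) with $V=Y$. The boundary terms are $O_p(1)$, and the last sum vanishes if $g$ is constant. Otherwise $|g_{i+1}-g_i|\le C\tau_i$, where $\tau_i=\min(|\varepsilon_i|/a_n,1)$. By (\ref{kar}) and the Cauchy--Schwarz inequality, the last sum divided by $\sqrt n$ has $L^1$ norm at most
\[
C\sqrt n\,\E\tau_0|\xi_0|\le CK\frac{\sqrt n}{a_n}\E|\xi_0|+C\|\xi_0I(|\varepsilon_0|>K)\|.
\]
Let $n\to\infty$ and then $K\to\infty$.

Under (ii), the preceding argument applies to $V_i=\sum_{0\le k<m}\Pj_{i-k}Y_i$ for each fixed $m$. The martingale part of $V_i$ is $\sum_{0\le k<m}\Pj_iY_{i+k}$, so what remains of $Y_i-\zeta_i$ is
\[
\sum_{k\ge m}(\Pj_{i-k}Y_i-\Pj_iY_{i+k}).
\]
For fixed $k$, each of the two terms is a martingale difference in $i$. By Doob's inequality, the largest of the first $n$ partial sums of this remainder has norm at most $4\sqrt n\sum_{k\ge m}\|\Pj_0Y_k\|$. By summation by parts, inserting the weights $g_i$ costs a factor of at most $1+C\sum_{i\le n}|\varepsilon_i|/a_n=O_p(1)$. Let $m\to\infty$.
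\end{proof}

The variables $\zeta_i(x)$ jump at $x=\varepsilon_i$, so their oscillation in $x$ cannot be controlled through derivatives. The next lemma deals with the jumps.

Let $J$ be $(-A,A]$ or $\R$, and put $p_i(\Delta)=P(\varepsilon_i\in\Delta|\F_{i-1})$. Suppose that $\mu$ is a finite nonatomic measure on $J$ such that
\begin{equation}\label{mu}
\|p_1(\Delta)\|\le\mu(\Delta)\qquad\text{for all intervals }\Delta\subset J.
\end{equation}
Bisect $J$ repeatedly, so that level $k$ consists of $2^k$ half-open intervals (cells) of equal $\mu$-measure.

\begin{lemma}\label{lem3}
Let $w_i$ be $\F_{i-1}$-measurable with $|w_i|\le1$, and put
\[
M_n(\Delta)=\frac1{\sqrt n}\sum_{i=1}^nw_i[I(\varepsilon_i\in\Delta)-p_i(\Delta)].
\]
With the supremum taken over all initial segments $\Delta$ of cells of level $m$,
\[
\Big\|\sup_\Delta|M_n(\Delta)|\Big\|\le C\big(2^{-m/4}+n^{-1/4}\log 2n\big),
\]
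where $C$ depends only on $\mu(J)$.
\end{lemma}

\begin{proof}
Splitting $w_i$ into its positive and negative parts, we may assume $w_i\ge0$. Rosenthal's inequality for martingales \cite[Theorem 2.12]{hh80} and (\ref{mu}) give
\[
\E M_n(\Delta)^4\le C\Big\|\frac1n\sum_ip_i(\Delta)\Big\|^2+\frac Cn\E p_1(\Delta)\le C\Big(\mu(\Delta)^2+\frac{\mu(\Delta)}n\Big).
\]
Hence the maximum $M_k^*$ of $|M_n|$ over the cells of level $k$ satisfies $\|M_k^*\|\le C(2^{-k}+1/n)^{1/4}$.

Put $r=m+\lceil2\log_2n\rceil$. An initial segment of a cell of level $m$ is a union of at most one cell of each level $m+1,\ldots,r$ and an initial segment $\Delta'$ of a cell $\Delta$ of level $r$. Since $M_n$ is a difference of two positive measures,
\[
|M_n(\Delta')|\le|M_n(\Delta)|+\frac1{\sqrt n}\sum_ip_i(\Delta).
\]
By (\ref{mu}), the maximum of the last term over the $2^r$ cells has norm at most $2^{r/2}\sqrt n\,2^{-r}\mu(J)\le Cn^{-1/2}$. It remains to add up the bounds on $\|M_k^*\|$ for $m\le k\le r$.
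\end{proof}

For the long-memory model, put $R_i(x)=Y_i(x)+f(x)\varepsilon_i$.

\begin{lemma}\label{lem4}
Under the conditions of Theorem \ref{thm31}, $f\in\HH$ and
\[
\rho_n:=\max_{N\le n}\Big\|\sup_x\Big|\sum_{i\le N}R_i(x)\Big|\Big\|=o(a_n).
\]
\end{lemma}

\begin{proof}
Since $a_n$ is regularly varying with positive index, it is enough to consider $N=n$. Let $\Phi_k$ and $q_k$ be the distribution function and density of $\sum_{j<k}c_j\eta_{-j}$. The modulus $\omega(a)=\sup_{|b|\le a}\|q_1(\cdot-b)-q_1\|_\HH$ is bounded and tends to $0$ with $a$. Each $q_k$ is an average of translates of $q_1$, so its modulus is at most $\omega$. In turn, $f$ is the average of the translates of $q_k$ by $\sum_{j\ge k}c_j\eta_{-j}$. Hence $f\in\HH$ and $q_k\to f$ in $\HH$.

With $\varepsilon_i^\circ=\varepsilon_i-c_0\eta_i$, write
\[
R_i(x)=[I(\varepsilon_i\le x)-\Phi_1(x-\varepsilon_i^\circ)]+f(x)c_0\eta_i+N_i(x),\qquad N_i=\Phi_1(\cdot-\varepsilon_i^\circ)-F+f\varepsilon_i^\circ.
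\]
We have $\|q_1(x-\varepsilon_1^\circ)\|^2\le f(x)\sup q_1$. So (\ref{mu}) holds on $\R$ with $\mu(\mathrm dx)=C\sqrt{f(x)}\dd x$, which is finite because $\int(1+x^2)f<\infty$. By Lemma \ref{lem3} with $m=0$, the first terms contribute $O(\sqrt n)=o(a_n)$. So do the second terms.

The $N_i$ are centered, square integrable random elements of $\HH$, since $\|\Phi_1(\cdot-a)-\Phi_1(\cdot-b)\|_\HH\le C|a-b|$. For $k\le0$ we have $\Pj_0N_k=0$. For $k\ge1$, put $\varepsilon_k^-=\sum_{j>k}c_j\eta_{k-j}$. Then $P(\varepsilon_k\le x|\F_0)=\Phi_k(x-\varepsilon_k^--c_k\eta_0)$, and therefore
\[
\Pj_0N_k=\E\bigg[\int_{c_k\eta_0'}^{c_k\eta_0}\big\{f-q_k(\cdot-\varepsilon_k^--s)\big\}\dd s\,\bigg|\,\F_0\bigg].
\]
The $\HH$-norm of the integrand is at most $\|f-q_k\|_\HH+\omega(|\varepsilon_k^-|+|c_k\eta_0|+|c_k\eta_0'|)$. This is bounded and tends to $0$ in probability. By dominated convergence, $\delta_k:=(\E\|\Pj_0N_k\|_\HH^2)^{1/2}=o(|c_k|)$. Orthogonality of the projections now gives
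\[
\E\Big\|\sum_{i=1}^nN_i\Big\|_\HH^2\le\sum_j\Big(\sum_{i=1}^n\delta_{i-j}\Big)^2=o(a_n^2),
\]
by (\ref{var}) and because any finite set of lags contributes only $O(n)$.
\end{proof}

\begin{lemma}\label{lem5}
Under the conditions of Theorem \ref{thm31},
\[
\max_{N\le n}\E\sup_x\Big|\sum_{i\le N}g_iR_i(x)\Big|=o(a_n).
\]
\end{lemma}

\begin{proof}
Let $i_k$ be $i-1$ rounded down to a multiple of $2^k$. Then
\[
g_i=g(0)+\sum_{k:\,2^k<n}\big\{g(S_{i_k}/a_n)-g(S_{i_{k+1}}/a_n)\big\}.
\]
With $b=2^k$, the $k$th term vanishes unless $i-1$ lies in one of the blocks $[(2j+1)b,(2j+2)b)$, of which at most $n/b$ occur. On each block it does not depend on $i$, and its norm is at most $Ca_b/a_n$ by (\ref{var}). By stationarity and the Cauchy--Schwarz inequality,
\[
\frac1{a_n}\E\sup_x\Big|\sum_{i\le N}g_iR_i(x)\Big|\le|g(0)|\frac{\rho_n}{a_n}+C\sum_{b=2^k<n}\frac{a_b^2/b}{a_n^2/n}\cdot\frac{\rho_b}{a_b}.
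\]
The sequence $a_b^2/b$ is regularly varying with index $2-2\theta>0$. So the first factors have a bounded sum, and each tends to $0$ as $n\to\infty$. Since $\rho_b/a_b\to0$, the whole sum tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm21}]
By (\ref{max}), truncating $g$ at a high level changes $U_n$ only on an event of small probability, and the same holds for the limiting integral. After rescaling we may thus assume $|g|\le1$. Note also that (A4) implies (A3)(i) at every $x$.

\emph{Tightness in case} (b). Put $r_i(x)=f_i(x|\F_{i-1})-f(x)$. For almost every $x$ we have $\Pj_0r_0(x)=0$ and $\Pj_0r_i(x)=\E(d_i^{(1)}(x)|\F_0)$ for $i\ge1$. So (A4) gives $\|r(x)\|_*\le C$, and Lemma \ref{lem1} gives $\|r_1(x)\|\le C$. Hence (\ref{mu}) holds on $(-A,A]$ with $\mu(\mathrm dx)=(f(x)+C)\dd x$. With $w_i=g_i$,
\[
U_n(y)-U_n(x)=M_n((x,y])+\int_x^yT_n(u)\dd u,\qquad T_n(u)=\frac1{\sqrt n}\sum_{i=1}^ng_ir_i(u).
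\]
A short interval meets at most two cells of level $m$, so the first term is asymptotically equicontinuous by Lemma \ref{lem3}.

For the second term, let $\Lambda_n=\sum_{i<n}(g_{i+1}-g_i)^2$. By (A2) and (\ref{kar}), $\E\Lambda_n\le C$. Apply (\ref{abel}) with $V=r(u)$, and the Cauchy--Schwarz inequality to its last sum. This gives $\E[T_n(u)^2/(1+\Lambda_n)]\le C$ for almost every $u$. By Fubini's theorem $\int_{-A}^AT_n^2=O_p(1)$, so the second term is at most $|y-x|^{1/2}O_p(1)$, uniformly in $x$ and $y$. Finally, $U_n(-A)=O_p(1)$ by Lemma \ref{lem2}. Therefore $U_n$ is tight in $D[-A,A]$, with continuous limit points \cite[Theorem 15.5]{bi}.

\emph{Joint limits.} By Lemma \ref{lem2} with $g\equiv1$, $W_n(t,x)$ differs by $o_p(1)$ from the martingale
\[
\widetilde W_n(t,x)=\frac1{\sqrt n}\sum_{i\le nt}\zeta_i(x).
\]
The central limit theorem for stationary ergodic martingale differences \cite[Theorem 23.1]{bi} and the Cram\'er--Wold device identify the Gaussian law of $W$. In case (b), each $W_n(t,\cdot)$ is tight by the first step. Prokhorov's theorem and a diagonal argument then give joint convergence for $t\in Q$ along a further subsequence, and the limit extends to all $t$ by right continuity.

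The martingales $\widetilde W_n(\cdot,x)$ are bounded in $L^2$, and $S_n$ and $W_n$ are adapted to $\F_{[nt]}$. So the martingale property passes to any joint limit, first on $Q$ and then on $[0,1]$ by continuity. By L\'evy's characterization, $W(\cdot,x)$ is a Brownian motion in the filtration of $(S,W)$.

\emph{Convergence.} Take $0=t_0<\cdots<t_m=1$ with mesh $\delta$ and $t_1,\ldots,t_m\in Q$. Put $\bar g_i=g(S_n(t_k)/a_n)$ for $[nt_k]<i\le[nt_{k+1}]$. If $g$ is constant, then $\bar g_i=g_i$. Otherwise, by stationarity,
\[
b_n(\delta):=\max_{i\le n}\E(g_i-\bar g_i)^2\le C\,\E\min\Big(\max_{k\le n\delta}S_k^2/a_n^2,\,1\Big).
\]
By (\ref{kar}) and (\ref{max}), $\limsup_nb_n(\delta)\to0$ as $\delta\to0$. Since $g_i-\bar g_i$ is $\F_{i-1}$-measurable, for every $K$,
\[
\Big\|\frac1{\sqrt n}\sum_{i=1}^n(g_i-\bar g_i)\zeta_i(x)\Big\|^2=\frac1n\sum_{i=1}^n\E(g_i-\bar g_i)^2\zeta_i(x)^2\le Kb_n(\delta)+4\E\zeta_0(x)^2I(\zeta_0(x)^2>K).
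\]
The right side vanishes as $n\to\infty$, $\delta\to0$ and $K\to\infty$, in this order. On the other hand, by the definition of a joint limit,
\[
\frac1{\sqrt n}\sum_{i=1}^n\bar g_i\zeta_i(x)\tolaw\sum_{k=0}^{m-1}g(S(t_k))\,[W(t_{k+1},x)-W(t_k,x)],
\]
jointly for finitely many $x$, with $S(t_0)$ read as $0$. As $\delta\to0$, the step integrand converges boundedly to $g(S(t-))$ for each $t>0$. So the right side converges in $L^2$ to the integral in (\ref{main}). Lemma \ref{lem2} and \cite[Theorem 4.2]{bi} give the finite-dimensional convergence in (\ref{main}). Together with tightness, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm31}]
Replacing $g(X_{i-1}/a_n)$ by $g_i$ changes each expression in the theorem, before division by $a_n$, by $O_p(n/a_n)=o_p(a_n)$. So we work with $g_i$. By Taylor's formula,
\[
\big|\Gamma(S_i/a_n)-\Gamma(S_{i-1}/a_n)-g_i\varepsilon_i/a_n\big|\le C\varepsilon_i^2/a_n^2.
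\]
Since $n/a_n^2\to0$, summation gives
\begin{equation}\label{taylor}
\frac1{a_n}\sum_{i\le N}g_i\varepsilon_i=\Gamma(S_N/a_n)+o_p(1),\qquad\text{uniformly in }N\le n.
\end{equation}
As $Y_i(x)=R_i(x)-f(x)\varepsilon_i$, Lemma \ref{lem5} yields (\ref{lm1}). The paths of $Z_\theta$ are H\"older continuous of order greater than $1/2$, so the same expansion shows that the Riemann sums of $\int_0^1g(Z_\theta)\dd Z_\theta$ converge to $\Gamma(Z_\theta(1))$. Thus (\ref{lm2}) follows from (\ref{lm1}).

For the residuals, put $h_i=(\hat\beta-1)X_{i-1}$, so that $\max_{i\le n}|h_i|=O_p(a_n/n)=o_p(1)$. We must show that
\begin{equation}\label{res}
\sup_x\Big|\sum_{i=1}^ng_i\big\{I(\varepsilon_i\le x+h_i)-I(\varepsilon_i\le x)-f(x)h_i\big\}\Big|=o_p(a_n).
\end{equation}
By linearity we may assume $g\ge0$. Cut $\{1,\ldots,n\}$ into $m$ consecutive blocks $\mathcal B$ of length at most $n/m+1$. For any random $h=O_p(a_n/n)$, Lemma \ref{lem5} gives, uniformly in $x$,
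\begin{align*}
\sum_{\mathcal B}g_i\{I(\varepsilon_i\le x+h)-I(\varepsilon_i\le x)\}
&=\{F(x+h)-F(x)\}\sum_{\mathcal B}g_i\\
&\qquad-\{f(x+h)-f(x)\}\sum_{\mathcal B}g_i\varepsilon_i+o_p(a_n)\\
&=f(x)h\sum_{\mathcal B}g_i+o_p(a_n).
\end{align*}
The last step uses (\ref{taylor}), the bound $\sum_{i\le n}g_i=O_p(n)$ and the uniform continuity of $f$. Take for $h$ the largest and the smallest $h_i$ in the block. By monotonicity of the indicators, the left side of (\ref{res}) is at most
\[
\sup f\cdot|\hat\beta-1|\sum_{i=1}^ng_i\cdot\max_{|k-k'|\le n/m}|S_k-S_{k'}|+o_p(a_n),
\]
where $k,k'\le n$. The factor in front of the maximum is $O_p(1)$ and does not depend on $m$. Since $S_n(\cdot)/a_n$ has a continuous limit, letting $m\to\infty$ proves (\ref{res}).
\end{proof}

\begin{proof}[Verification of Example \ref{ex}]
Both sums in $S_k=\sum_{i=1}^k(u_i+e_i)+\sum_{i=0}^{k-1}s_ie_i$ are random walks with i.i.d.\ symmetric steps, and each converges in the $J_1$-topology after division by $a_n$. Uniform $S$-tightness means tightness of the supremum and of the number of oscillations of each given size \cite{j97}, and this is preserved by addition. So $S_n(\cdot)/a_n$ is uniformly $S$-tight. For fixed $t$, it differs by $o_p(1)$ from
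\[
\widetilde S_n(t)=\frac1{a_n}\sum_{i\le nt}(1+s_i)e_i.
\]

Given $\mathcal U=\sigma(u_j,v_j:j\in\mathbb Z)$, these summands are independent and symmetric. For a step function $\lambda$, the conditional characteristic function of $\int\lambda\dd\widetilde S_n$ at $1$ is therefore $\prod_{i\le n}(1-\pi_i)$, where
\[
\pi_i=\E\big[\{1-\cos(2\lambda(i/n)e_i/a_n)\}I(s_i=1)\,\big|\,\mathcal U\big]\le C/n.
\]
Take a subsequence along which $\varphi(n^{1/\alpha})\to\varphi_0$ modulo $2\pi$; every value $\varphi_0$ occurs. Let $(B,B')$ be the two-sided Brownian limit of the partial sums of $(u_j,v_j)$, and put $B_*=B\cos\varphi_0+B'\sin\varphi_0$. Substitute $|e_i|=n^{1/\alpha}y$. The window defining $s_i$ then has length $\lceil ny^\alpha\rceil$, and its angle tends to $\varphi_0$. By Donsker's theorem, an almost sure representation and dominated convergence, the product converges jointly with these partial sums to
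\[
\Psi_\lambda(B_*)=\exp\Big\{-\int_0^1\!\!\int_0^\infty\{1-\cos(c\lambda(r)y)\}\,I\big(B_*(r)>B_*(r-y^\alpha)\big)\frac{\alpha\dd y}{y^{1+\alpha}}\dd r\Big\},
\]
where $c=2^{1-1/\alpha}$. The mean of $\Psi_\lambda(B_*)$ does not depend on $\varphi_0$. So the finite-dimensional laws of $S_n(\cdot)/a_n$ converge along the whole sequence, to a stochastically continuous limit. With tightness, this gives (A1).

Now fix $x$, pass to a further subsequence with a joint limit, and put $\gamma(t)=\E[W(t,x)\cos S(t)]$. Given $\mathcal U$, the variable $Y_i(x)$ is a function of $(e_{i-1},e_i)$ with mean $\psi(u_i)$, where $\psi(u)=P(e_0+e_1\le x-u)-F(x)$. Deleting the terms $i-1$ and $i$ makes $\widetilde S_n(t)$ conditionally independent of $Y_i(x)$, and changes its cosine by $O(1/a_n)$ in $L^1$. Replacing every $Y_i(x)$ by $\psi(u_i)$ therefore changes $\E[W_n(t,x)\cos\widetilde S_n(t)]$ by $O(\sqrt n/a_n)\to0$.

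As $\psi$ is decreasing, $\kappa=\E u_0\psi(u_0)<0$. The normalized partial sums of $\psi(u_i)-\kappa u_i$ converge to a Brownian motion independent of $(B,B')$. Since all the sums normalized by $\sqrt n$ are bounded in $L^2$, it follows that
\[
\gamma(t)=\kappa\,\E[B(t)\Psi_\lambda(B_*)],\qquad\lambda=I_{(0,t]},\quad t\in Q.
\]
Condition on the process $B(r)-\min(r_+,t)B(t)/t$, $r\in\R$, which is independent of $B(t)$. Every increment $B(r)-B(r-y^\alpha)$ with $0<r\le t$ then increases with $B(t)$. So $\Psi_\lambda(B)$ is a nonincreasing, nonconstant function of $B(t)$, and $\E[B(t)\Psi_\lambda(B)]<0$. Hence $\gamma>0$ on $Q$ when $\varphi_0=0$, and by symmetry $\gamma<0$ on $Q$ when $\varphi_0=\pi$. In particular, $S$ and $W$ are dependent.

Finally, let $g(u)=1+\delta\cos u$ and $\sigma^2=\E W(1,x)^2$, which is positive since $\gamma\neq0$. We have $W(1,x)^2=\sigma^2+2\int_0^1W\dd W$. By the It\^o isometry, the integral in (\ref{main}) therefore has third moment
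\[
6\delta\sigma^2\int_0^1\gamma(t)\dd t+O(\delta^2).
\]
As $\gamma$ is right continuous, for small $\delta>0$ this is positive when $\varphi_0=0$ and negative when $\varphi_0=\pi$. By Theorem \ref{thm21}, $U_n(x)$ has two different subsequential limit laws.
\end{proof}

\end{document}
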